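\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Hard Spheres in bounded domains~; Momentum exchange and pressure up to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre bounded the momentum exchanged by $N$ hard spheres of radius $r$ in a bounded domain when $Nr$ is small, and conjectured that the bound holds for most configurations well beyond this threshold. We prove the conjecture at every density below close packing. The momentum given to the boundary exceeds $\lambda N$ with probability at most $\lambda^{-c/r}$, and the exponent $1/r$ is optimal. In the planar Boltzmann--Grad scaling, this yields an {\em a priori} estimate which is valid far from equilibrium and at all times.

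At fixed density, we compute the limits. Along typical trajectories the stress tensor tends to $PI_d$ and the boundary pressure tends to $P$, where $P$ is the thermodynamic pressure. The numbers of collisions and of reflections obey explicit laws of large numbers. No assumption is made on the phase of the system.
\end{abstract}

\paragraph{Notations}

The container $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^3$-boundary. We write $h$ for the distance to $\partial\Omega$. We fix a compactly supported $C^2$ vector field $\vec n$, with $|\vec n|\le1$, which equals $-\nabla h$ in a collar of $\partial\Omega$ inside $\bar\Omega$. Its Lipschitz constant is $k$.

The balls have radius $r$, diameter $\eps=2r$ and unit mass. Their centers $x_i$ lie in $\Omega_r=\{x\in\Omega\,|\,h(x)\ge r\}$. The set of admissible positions and its volume are
$$D_N=\{x\in\Omega_r^N\,:\,|x_i-x_j|\ge\eps\ \hbox{ for }i\ne j\},\qquad Z_N=|D_N|.$$
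The velocities form a vector $U=(u_1,\ldots,u_N)$, and $\bar u=|U|/\sqrt N$ is a constant of the motion. A {\em collision} involves two balls, a {\em reflection} involves one ball and the boundary. In both cases $w=|u_{\rm out}-u_{\rm in}|$ is the size of the velocity jump.

The close packing density $\varrho_c$ is the largest number of points per unit volume, for subsets of $\R^d$ with mutual distances $\ge1$. The letters $c,C$ denote positive constants which may change from line to line. They do not depend on $N$ or $r$.

\section{Introduction and main results}

Consider $N$ identical balls in $\Omega$, with elastic collisions and specular reflections. Given a time interval, set
$$X=\sum_{\rm coll.}w,\qquad W=\sum_{\rm refl.}w.$$
These sums measure the collisional stress and the boundary pressure. One needs to control them in order to pass from the particles to a fluid.

In the whole space, Serre \cite{Ser_HS} deduced from Compensated Integrability that $X\le c_dN^2\bar u$ over the entire history. In \cite{Ser_bdd} he proved for bounded domains that
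\begin{equation}\label{eq:Serre}
X+W\le c_dN^2\bar u
\end{equation}
on intervals of length $1/(K\bar u)$, provided that $NrK$ is less than a dimensional constant. Here $1/K$ is a length attached to $\partial\Omega$. This condition says that the balls are too few to span the container. It excludes every gas of positive density, for which $N$ is of order $r^{-d}$. It also excludes the Boltzmann--Grad scaling $N\sim\alpha r^{1-d}$, unless $d=2$ and $\alpha$ is small.

Serre conjectured that (\ref{eq:Serre}) survives for most initial configurations under a much weaker condition, and stated as an Open Problem to make this quantitative. He also observed that his estimate neither evaluates the boundary pressure as $N\to\infty$, nor bounds the number of reflections. We answer these three questions.

\bigskip

The word ``most'' refers to the Liouville measure. Let $\PP$ be a probability under which the positions are uniform in $D_N$, and $U\ne0$ is independent of them, with a rotation invariant law in $\R^{dN}$. The uniform measure on an energy shell is one example. Another is the Gibbs measure $\GG$, for which $U$ is a standard Gaussian vector.

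In the next four statements $T>0$ is fixed, and $X,W$ are taken over $(t,t+T/\bar u)$, with $t\ge0$ arbitrary. Our main result is

\begin{thm}\label{th:main}
Let $\varrho<\varrho_c$. There exist $r_0,c,C>0$, depending only on $\Omega,\varrho,T$, with the following property. If $r<r_0$ and
\begin{equation}\label{eq:dens}
N\eps^d\le\varrho\,|\Omega|,
\end{equation}
then for every $\lambda\ge C$,
\begin{equation}\label{eq:tail}
\PP\left(W+rX>\lambda N\bar u\right)\le\lambda^{-c/r}.
\end{equation}
\end{thm}

Condition (\ref{eq:dens}) only asks that the balls fit in the container with some room to spare. The conjecture follows.

\begin{cor}\label{c:conj}
Under the assumptions of Theorem \ref{th:main},
$$\PP\left(X+W>CN^2\bar u\right)\le e^{-c/r}.$$
If moreover $Nr\ge C$, then $\PP(X+W>N^2\bar u)\le(Nr)^{-c/r}$.
\end{cor}

At positive density, (\ref{eq:tail}) gives $W=O(N\bar u)$ and $X=O(N^{1+\frac1d}\bar u)$, which is much better than (\ref{eq:Serre}).

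The exponent $1/r$ is the number of balls in a chain across the container, and it cannot be improved. Call {\em double normal} a segment which lies in $\Omega$, except for its two ends, where it meets $\partial\Omega$ orthogonally. Every convex domain has one.

\begin{thm}\label{th:sharp}
Let $\Omega$ have a double normal of length $\ell$. There are $c,C>0$ such that, if $n\ge C$ is an integer, $\eps=\ell/n$ and $n\le N\le c\,\eps^{-d}$, then for every $\lambda\ge1$,
$$\PP\left(W+rX>\lambda N\bar u\right)\ge\left(\frac r\lambda\right)^{C/r}.$$
\end{thm}

For these radii and $r^{-1-a}\le N\le c\,\eps^{-d}$ with $a>0$, the probability that $X+W>N^2\bar u$ thus lies between $r^{C/r}$ and $r^{c/r}$.

Because (\ref{eq:tail}) is so strong, it applies to initial laws that are not invariant.

\begin{cor}\label{c:noneq}
Under the assumptions of Theorem \ref{th:main}, let the initial law satisfy $\mu\le e^H\PP$. Then, with $\mu$-probability at least $1-e^{-1/r}$,
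\begin{equation}\label{eq:noneq}
W+rX\le e^{C(1+rH)}N\bar u.
\end{equation}
In particular, let $d=2$ and $Nr\to\alpha\in(0,+\infty)$. Let $\mu$ be proportional to ${\bf1}_{D_N}\prod_if_0(x_i,u_i)$, where the probability density $f_0$ is bounded by a multiple of a Maxwellian. Then
$$W\le CN\bar u,\qquad X\le CN^2\bar u$$
with probability at least $1-e^{-1/r}$, where $C$ does not depend on $t$.
\end{cor}

The second part requires no smallness of $\alpha$ or $f_0$, and no information on the Boltzmann equation.

\bigskip

We now turn to the limit at fixed density. For a bounded set $\Lambda\subset\R^d$, define
$$Q_j(\Lambda)=\frac1{j!}\left|\{y\in\Lambda^j\,:\,|y_a-y_b|\ge1\hbox{ for }a\ne b\}\right|.$$
The entropy of hard spheres is $s(\varrho)=\lim|\Lambda|^{-1}\log Q_j(\Lambda)$, as $\Lambda$ grows and $j/|\Lambda|\to\varrho$ (see Paragraph \ref{ss:facts}). The thermodynamic pressure at unit temperature is
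$$P=s(\varrho)-\varrho s'(\varrho).$$

We work on $(0,T)$, and weight each ball by $\eps^d$. At a collision between $i$ and $j$, put $\omega=(x_i-x_j)/\eps$ and $m=\frac12(x_i+x_j)$. The stress tensor and the boundary pressure are the measures on $[0,T]\times\bar\Omega$
$$\Sigma=\eps^d\sum_iu_i\otimes u_i\,\delta_{x_i(t)}\,dt+\eps^{d+1}\sum_{\rm coll.}w\,\omega\otimes\omega\,\delta_{(t,m)},\qquad
\Pi=\eps^d\sum_{\rm refl.}w\,\delta_{(t,x_i)}.$$
Thus $\Sigma$ is the spatial block of the mass-momentum tensor of \cite{Ser_HS}, with each colliton concentrated at its midpoint. Let ${\cal N}_{\rm coll}$ and ${\cal N}_{\rm refl}$ be the numbers of collisions and of reflections.

\begin{thm}\label{th:hydro}
Let $r\to0$ and $N\eps^d\to\varrho|\Omega|$, where $0<\varrho<\varrho_c$. For every $\varphi\in C([0,T]\times\bar\Omega)$, the following limits hold in $L^1(\GG)$:
\begin{equation}\label{eq:pascal}
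\langle\Sigma,\varphi\rangle\to P\,I_d\int_0^T\!\!\int_\Omega\varphi,\qquad
\langle\Pi,\varphi\rangle\to P\int_0^T\!\!\int_{\partial\Omega}\varphi.
\end{equation}
In the same sense, $\eps^{d+1}X\to d(P-\varrho)T|\Omega|$, and
\begin{equation}\label{eq:count}
\eps^{d+1}{\cal N}_{\rm coll}\to\frac{d(P-\varrho)}{\sqrt\pi}\,T|\Omega|,\qquad
\eps^d{\cal N}_{\rm refl}\to\frac P{\sqrt{2\pi}}\,T|\partial\Omega|.
\end{equation}
\end{thm}

This is Pascal's law, with the hard sphere equation of state, for individual trajectories. It assumes neither ergodicity nor uniqueness of the infinite volume Gibbs state. The stress is uniform and isotropic even if the system crystallizes or splits into several phases.

\paragraph{Discussion.}
Deterministic bounds on the number of collisions go back to Burago, Ferleger and Kononenko \cite{BFK}. They cannot be polynomial in $N$, by the examples of Burago and Ivanov \cite{BI} for $d\ge3$ and of Qiu \cite{Qiu} for $d=2$. This led the authors of \cite{BI} to ask for bounds in measure.

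Mean values under $\GG$ are given by the classical flux formula, see Chernov \cite{Che}. At low density, that formula and Markov's inequality already show that (\ref{eq:Serre}) is likely when $r$ is small. They give only a power of $r$ for the exceptional probability, which says nothing about the laws in Corollary \ref{c:noneq}. The identification of the average force on the walls with the thermodynamic pressure was studied by Presutti \cite{Pre} for systems with pair potentials. We know of no earlier proof of the local laws of large numbers (\ref{eq:pascal}) for hard spheres at all densities.

The new point in the proof of Theorem \ref{th:main} is to treat the boundary as one more particle. During a suitably short time, the balls connected to it through collisions are so few that they satisfy Serre's threshold, however large $N$ is. To count them we use dynamical clusters, which are due to Sinai \cite{Sin}, and the change of variables of Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS}. High densities are reached through an inequality of Ginibre \cite{Gin}.

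For Theorem \ref{th:hydro}, we compare a tilt of the number of nearly touching pairs with a linear deformation of the container. The replacement of a thin shoulder by an effective hard core is an idea from liquid state theory, see Andersen, Weeks and Chandler \cite{AWC}.

\paragraph{Remarks.}
\begin{itemize}
\item The exponential in (\ref{eq:noneq}) is necessary. In the setting of Theorem \ref{th:sharp}, condition $\PP$ on the event $W+rX>\lambda N\bar u$. This produces a law $\mu\le e^H\PP$ for which $W+rX>r\,e^{crH}N\bar u$ almost surely.
\item At positive density, macroscopic flows have $H$ of order $N$. By the previous remark, no polynomial estimate for such flows follows from a bound on $d\mu/d\PP$ alone. We do not know whether one holds for local Gibbs data. Theorem \ref{th:hydro} is a statement about equilibrium, and does not derive the Euler system.
\end{itemize}

\paragraph{Plan of the article.}
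Section \ref{s:main} contains the proofs of Theorem \ref{th:main} and its corollaries. Theorem \ref{th:sharp} is proved in Section \ref{s:sharp}, and Theorem \ref{th:hydro} in Section \ref{s:hydro}. Two static lemmas are proved in the appendices.

\section{The boundary cluster}\label{s:main}

\subsection{Classical facts}\label{ss:facts}

The dynamics is a billiard in $D_N$. For almost every initial state it is defined for all times, and each bounded time interval contains finitely many collisions and reflections, no two of them simultaneous. The flow preserves $\PP$. See \cite[Chapter 6]{CFS} and \cite{Che} for these facts and for the flux formula below.

Let $f_j$ be the marginal density of $(x_1,\ldots,x_j)$, and let $M_j$ be the standard Gaussian density in $\R^{dj}$. Let $F\ge0$ be a function of the incoming state of the balls $1,\ldots,j$. Under $\GG$, the sum of $F$ over the collisions between $1$ and $2$ in a time interval $I$ has expectation
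\begin{equation}\label{eq:flux}
|I|\,\eps^{d-1}\int F\,((u_2-u_1)\cdot\omega)_+\,f_jM_j\;d\omega\,dx_1\,dx_3\cdots dx_j\,du,
\end{equation}
where $x_2=x_1-\eps\omega$. For the reflections of the ball $1$, the same formula holds with $(u_1\cdot\vec n)_+$ as the weight, and with the surface measure of $x_1\in\partial\Omega_r$ in place of $\eps^{d-1}d\omega\,dx_1$ and an integration in $x_2$.

We also use the thermodynamic limit of Fisher \cite{Fis} and Ruelle \cite[Section 3.4]{Rue}. Put $\Xi(\Lambda,z)=\sum_jz^jQ_j(\Lambda)$. Let $\Lambda$ run through the sets $\eps^{-1}\Omega_r$ with $r\to0$, or through growing dilates of a parallelepiped. There is a finite concave function $s$ on $[0,\varrho_c)$ such that
\begin{equation}\label{eq:thermo}
\frac{\log Q_j(\Lambda)}{|\Lambda|}\to s(\varrho)\quad\hbox{if }\ \frac j{|\Lambda|}\to\varrho<\varrho_c,\qquad
\frac{\log\Xi(\Lambda,z)}{|\Lambda|}\to\sup_\varrho\,(s(\varrho)+\varrho\log z).
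\end{equation}
The function $s$ is differentiable on $(0,\varrho_c)$, see \cite{Gin}. For $z=e^{-s'(\varrho)}$, the last limit equals $P$.

The density enters the proof of Theorem \ref{th:main} through the next lemma, proved in Appendix \ref{ap:vol}.

\begin{lemma}\label{l:marg}
Assume (\ref{eq:dens}) with $\varrho<\varrho_c$ and $r$ small. Then $f_j\le C^j$ everywhere, for all $j\le N$.
\end{lemma}

\subsection{Deterministic estimates}

At a collision, $u_i$ jumps by $w\omega$ and $u_j$ by $-w\omega$. At a reflection, $u_i$ jumps by $-w\vec n$. Hence, for a $C^1$ field $\xi(t,x)$, the increment of $\sum_i\xi(t,x_i)\cdot u_i$ over a time interval is
\begin{equation}\label{eq:virial}
\int\sum_i(\partial_t\xi\cdot u_i+\nabla\xi:u_i\otimes u_i)\,dt+\sum_{\rm coll.}w\,(\xi(x_i)-\xi(x_j))\cdot\omega-\sum_{\rm refl.}w\,\xi\cdot\vec n.
\end{equation}

\begin{prop}\label{p:det}
On an interval of length $\tau$, we have
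\begin{eqnarray}
\eps X&\le&{\rm diam}(\Omega)\,(2\sqrt N|U|+W),\label{eq:XW}\\
2X&\le&2N^{3/2}|U|+NW.\label{eq:inter}
\end{eqnarray}
If $kN\eps\le1$, then
\begin{equation}\label{eq:few}
W\le6\sqrt N|U|+2k\tau|U|^2.
\end{equation}
\end{prop}

Together, (\ref{eq:inter}) and (\ref{eq:few}) recover Serre's theorem, up to the form of the constants. The functional used for (\ref{eq:inter}) is the particle analogue of the interaction Morawetz functional of \cite{CKSTT}.

\bigskip

\bepr
For (\ref{eq:XW}), take $\xi=x-x_0$ in (\ref{eq:virial}), with $x_0\in\Omega$.

Next, put $a_i=\sum_{l\ne i}(x_i-x_l)/|x_i-x_l|$ and $\Phi=\sum_ia_i\cdot u_i$. Then $|a_i|\le N$ and $|\Phi|\le N^{3/2}|U|$. Since $\Phi$ is the time derivative of $\sum_{i<l}|x_i-x_l|$, it does not decrease during free flight. At a collision it jumps by $w\,\omega\cdot(a_i-a_j)$. This is at least $2w$, because the gradient of $x\mapsto|x-x_l|$ is monotone for every third ball $l$. At a reflection the jump is at least $-Nw$. This proves (\ref{eq:inter}).

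Finally, $\xi=\vec n$ gives
$$W\le2\sqrt N|U|+k\tau|U|^2+k\eps X.$$
If $kN\eps\le1$, then (\ref{eq:inter}) gives $k\eps X\le\sqrt N|U|+\frac12W$, and (\ref{eq:few}) follows.
\enpr

\subsection{The size of the cluster}

Fix an interval $(0,\tau)$, and draw a graph on $\{0,1,\ldots,N\}$. Join $i$ and $j$ if these balls collide during the interval. Join $0$ and $i$ if the ball $i$ is reflected. The {\em boundary cluster} $\cal C$ is the set of balls in the component of $0$. During $(0,\tau)$ it moves as if the other balls were absent, and it accounts for all the reflections. Let $U_{\cal C}$ be its initial velocity vector.

\begin{prop}\label{p:cluster}
Under the assumptions of Lemma \ref{l:marg}, for $n\ge1$,
$$\EE_\GG\left[{\bf1}_{|{\cal C}|=n}\,e^{|U_{\cal C}|^2/4}\right]\le\left(CN\tau\left(\eps^{d-1}+\frac1n\right)\right)^n.$$
\end{prop}

\bepr
Consider a system of only $n$ balls, with initial velocity $V\in\R^{dn}$. Let $G_n(V)$ be the set of initial positions for which the graph is connected. We claim that
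\begin{equation}\label{eq:Gn}
|G_n(V)|\le\frac{(A\tau)^n}{n!}\,,\qquad A=C(1+n\eps^{d-1})\sqrt n\,|V|.
\end{equation}

Let the graph grow with time. For a point of $G_n(V)$, the number of components falls from $n+1$ to $1$ through mergers $e_1,\ldots,e_n$, at times $t_1<\cdots<t_n$. Call a component {\em free} if it does not contain $0$. Until its next merger, every component moves as if it were alone. A free component moves as it would in $\R^d$, so its motion commutes with translations.

Given $(e_1,\ldots,e_j)$, let $Y_j\in\R^{dj}$ describe the initial positions modulo a translation of each free component. Specifically, record the absolute positions in the component of $0$. In each free component, record the positions relative to the ball of lowest index. Consider the set of those $Y_j$ for which the components, each moving alone, are formed by $e_1,\ldots,e_j$ in this order, before time $t$. Let $v_j(t)$ be its measure, summed over $(e_1,\ldots,e_j)$. Then $v_0=1$ and $|G_n(V)|\le v_n(\tau)$.

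The $j$-th merger involves at least one free component. Up to a linear change of variables of Jacobian $1$, we have $Y_j=(Y_{j-1},y)$, where $y\in\R^d$ is the translation of this component relative to the one it joins. Fix $Y_{j-1}$. The separate motions $\hat x_i(t)$, with velocities $\hat u_i(t)$, are then determined. If $e_j$ is a collision between $i$ and $l$, with $i$ in the translated component, then
$$y=\hat x_l(t_j)-\hat x_i(t_j)+\eps\omega,\qquad dy\le\eps^{d-1}|\hat u_i-\hat u_l|\,d\omega\,dt_j.$$
If $e_j$ is a reflection of $i$ at $a\in\partial\Omega_r$, then
$$y=a-\hat x_i(t_j),\qquad dy\le|\hat u_i|\,da\,dt_j.$$
Each component conserves its energy, so $\sum_i|\hat u_i|\le\sqrt n|V|$. Summing over $e_j$, the values of $y$ with $t_j\in(t_{j-1},t)$ have total measure at most $A(t-t_{j-1})$. Therefore $v_j(t)\le A\int_0^tv_{j-1}$, which proves (\ref{eq:Gn}).

Return to the $N$ balls. If ${\cal C}=\{1,\ldots,n\}$, then $(x_1,\ldots,x_n)\in G_n(U_{\cal C})$. By symmetry and Lemma \ref{l:marg}, the expectation to be estimated is at most
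$$\binom NnC^n\int e^{-|V|^2/4}\,|G_n(V)|\,dV\le\frac{\left(CN\tau(1+n\eps^{d-1})\,n\right)^n}{(n!)^2}\,.$$
We used $|V|^n\le(Cn)^{n/2}e^{|V|^2/8}$. We conclude with $n!\ge(n/e)^n$.
\enpr

\subsection{Proof of Theorem \protect\ref{th:main} and its corollaries}

By invariance we may take $t=0$. By (\ref{eq:XW}), it suffices to prove (\ref{eq:tail}) for $W$ alone. Put $n_0=\lfloor1/(k\eps)\rfloor$. If $N\le n_0$, Proposition \ref{p:det} gives
\begin{equation}\label{eq:small}
W\le CN\bar u,\qquad X\le CN^2\bar u,
\end{equation}
and there is nothing more to prove. So let $N>n_0$.

We work first under $\GG$. Let $\eta>0$ be small, and choose
$$\tau=\frac\eta{N\eps}\le k\eta.$$
Since $\eps^{d-1}\le\eps$, the bound in Proposition \ref{p:cluster} is at most $(C\eta)^n$ for $n>n_0$, and at most $(C\eta/\eps)^n/n!$ for $n\le n_0$. Hence
$$\GG(|{\cal C}|>n_0)\le2(C\eta)^{1/(k\eps)},\qquad
\GG\left(|{\cal C}|\le n_0,\ |U_{\cal C}|^2>\frac1{\eta\eps}\right)\le\exp\left(\frac{C\eta}\eps-\frac1{4\eta\eps}\right).$$
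For $\eta\le\eta_0$, the sum of these probabilities is at most $\eta^{c/\eps}$. Outside these two events, (\ref{eq:few}) applies to the system $\cal C$ and yields
$$W(0,\tau)\le\frac C{\eta\eps}\,.$$

Cover $(0,T)$ by at most $CN\eps/\eta$ intervals of length $\tau$. Invariance and $N\le C\eps^{-d}$ give
$$\GG\left(W(0,T)>\frac{CN}{\eta^2}\right)\le\frac{C\eps^{1-d}}\eta\,\eta^{c/\eps}\le\eta^{c/(2\eps)}$$
for $\eps$ small, uniformly in $\eta\le\eta_0$. In other words, $\GG(W(0,T)>\lambda N)\le\lambda^{-c/r}$ for $\lambda\ge C$.

The event $E=\{W(0,T/\bar u)>\lambda N\bar u\}$ is unchanged when $U$ is multiplied by a positive number. It depends only on the positions and on $U/|U|$. Therefore
$$\PP(E)=\GG(E\,|\,\bar u\ge1)\le\frac{\GG(W(0,T)>\lambda N)}{\GG(\bar u\ge1)}\,.$$
The denominator is at least $\frac12$, because $N>n_0$ is large and $\bar u^2$ concentrates at $d\ge2$. This proves Theorem \ref{th:main}.

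\bigskip

For Corollary \ref{c:conj}, use (\ref{eq:small}) if $N\le n_0$. Otherwise $Nr\ge c$, and $X+W\le(W+rX)/r$. Apply (\ref{eq:tail}) with $\lambda$ a large multiple of $Nr$ for the first claim, and with $\lambda=Nr$ for the second.

For (\ref{eq:noneq}), apply (\ref{eq:tail}) with $\lambda=e^{C(1+rH)}$ and multiply by $e^H$. For the planar case, take for $\PP$ the Gibbs measure at the temperature of the dominating Maxwellian. Insert the balls one at a time. Each is excluded from a set of $f_0$-measure $O(N\eps^2+\eps)=o(1)$. Hence the normalizing constant of $\mu$ is at least $2^{-N}$. As $Z_N\le|\Omega|^N$, we may take $H=CN$, and $rH$ is bounded.

\section{Chains across the domain}\label{s:sharp}

We prove Theorem \ref{th:sharp}. The event in question is invariant under scaling of $U$, so we work under $\GG$, with $t=0$. Let the double normal be $S=[0,\ell]\times\{0\}\subset\R\times\R^{d-1}$. For $i\le n$, write
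$$a_i=\left(\left(i-\tfrac12\right)\eps,0\right),\qquad x_i=a_i+(p_i,q_i),\qquad u_i=(u_i^\parallel,u_i^\perp).$$
Balls centered at the $a_i$ form a chain of contacts from wall to wall. Put $\delta=\eps^4/(\lambda N)$.

\subsection{The initial data}

Near the two ends,
\begin{equation}\label{eq:ends}
h(x_1)=r+p_1+O(|x_1-a_1|^2),\qquad h(x_n)=r-p_n+O(|x_n-a_n|^2).
\end{equation}
Fix a unit vector $e\in\R^{d-1}$ and a large constant $A$. Set $\hat p_1=A\delta^2$, $\hat p_n=-A\delta^2$, and $\hat p_i=0$ otherwise. We impose three conditions.
\begin{itemize}
\item For $i\le n$, the point $(p_i,q_i)$ is within $\delta^2$ of $(\hat p_i,(-1)^i\frac\delta4e)$.
\item The vector $U'=(u_1,\ldots,u_n)$ is within $\frac12$ of the vector whose only nonzero entry is $u_1^\parallel=3$.
\item The other centers are at distance at least $4\eps$ from $S$, and $\sum_{i>n}|u_i|^2\le2dN$.
\end{itemize}
The first condition gives admissible positions. Indeed (\ref{eq:ends}) takes care of the boundary, while
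$$|x_{i+1}-x_i|^2\ge\eps^2-C\eps\delta^2+\frac{\delta^2}9>\eps^2.$$

Let $Z'_j$ be the volume of the admissible positions of $j$ balls whose centers avoid the $4\eps$-neighbourhood of $S$. That neighbourhood has volume $O(\eps^{d-1})$. Since $N\eps^d$ is small, $Z'_{j+1}\ge\frac12|\Omega|Z'_j$ for $j<N$. With $j=N-n$, sorting the configurations by the number $l$ of centers in the neighbourhood gives
$$Z_j\le\sum_l\binom jl(C\eps^{d-1})^lZ'_{j-l}\le(1+C\eps^{d-1})^NZ'_j\le e^{C/\eps}Z'_j.$$
Also $Z_N\le|\Omega|^nZ_j$. The three conditions therefore hold with probability at least
$$(c\delta^2)^{dn}\cdot\left(\frac c{\sqrt n}\right)^{dn}\cdot\frac{e^{-C/\eps}}{2|\Omega|^n}\ge\left(\frac r\lambda\right)^{C/r}.$$

\subsection{The motion of the chain}

Consider the interval $(0,\delta/7)$. As long as the two groups of balls do not meet, each keeps its energy. The balls of the chain then stay within $\delta$ of the $a_i$, and the other balls move by less than $\eps$. So the groups do not meet during this interval. In the chain, only neighbours collide, and only the balls $1$ and $n$ are reflected. Let $J$ be the sum of $w$ over these events.

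The absence of overlap implies $p_{i+1}-p_i\ge-4\delta^2/\eps$. By (\ref{eq:ends}), $p_1\ge-C\delta^2$ and $p_n\le C\delta^2$. Hence
\begin{equation}\label{eq:trap}
\max_i|p_i|\le C\delta^2\eps^{-2}
\end{equation}
throughout the interval. Moreover every velocity jump makes an angle $O(\delta/\eps)$ with $S$.

If $\sum_{i\le n}|u_i^\perp|^2$ exceeds $4$ at some time, then $J\ge c\,\eps/\delta$. Otherwise $\sum_{i\le n}|u_i^\parallel|^2\ge1$ throughout, because $|U'|\ge\frac52$. Following the variation of $\sum_{i\le n}p_iu_i^\parallel$ and using (\ref{eq:trap}), we then find
$$\frac\delta7\le\int_0^{\delta/7}\sum_{i\le n}|u_i^\parallel|^2dt\le C\delta^2\eps^{-2}(\sqrt n+J).$$
Since $\delta\le\eps^4$, both cases give $J\ge c\,\eps^2/\delta$.

Finally $\bar u\le C$, so $\delta/7<T/\bar u$ and
$$W+rX\ge rJ\ge\frac{c\lambda N}\eps>\lambda N\bar u$$
for $n$ large. This proves Theorem \ref{th:sharp}.

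\section{Application to hydrostatics}\label{s:hydro}

We prove Theorem \ref{th:hydro}. Expectations are taken under $\GG$ unless stated otherwise. By (\ref{eq:flux}) and Lemma \ref{l:marg},
\begin{equation}\label{eq:mean}
\EE\,\Tr\Sigma\le C\,dt\,dx,\qquad\EE\,\Pi(I\times\bar\Omega)\le C|I|.
\end{equation}
The first bound holds as well for the measure $\eps^{d+1}\sum_{\rm coll.}\delta_{(t,m)}$.

Fix a symmetric matrix $B$ with $0\le B\le I_d$. Such matrices span all symmetric matrices. Put $b=\Tr B$ and $a(\omega)=\omega^TB\omega$. For every pair $i<j$, define
$$\omega=\frac{x_i-x_j}{|x_i-x_j|}\,,\qquad g=\frac{|x_i-x_j|}\eps-1,\qquad v=(u_j-u_i)\cdot\omega,\qquad m=\frac{x_i+x_j}2\,.$$
Just before a collision, $g=0$ and $v=w$. Given $0<\delta\le\frac14$, we call the pair {\em close} if $g<\delta a(\omega)$. A ball belongs to a bounded number of close pairs. We shall let $\eps\to0$ first, then $\delta\to0$. The constants $C$ do not depend on $\delta$.

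\subsection{Close pairs and the thermodynamic pressure}

For an even function $\phi:\R^d\to[0,2]$, put
$$\Xi(\Lambda,z,\phi)=\sum_j\frac{z^j}{j!}\int_{\Lambda^j}\prod_{i<l}\phi(y_i-y_l)\,dy.$$
The next lemma is proved in Appendix \ref{ap:shell}.

\begin{lemma}\label{l:shell}
Let $\phi_0,\phi_1$ be two such functions, equal to $0$ for $|y|<1-\delta$ and to $1$ for $|y|>1+\delta$. Assume that for every unit vector $\omega$,
$$\left|\int_0^\infty(\phi_1-\phi_0)(t\omega)\,t^{d-1}dt\right|\le A\delta^2.$$
If $\Lambda$ is a cube of side at least $1$ and $z\le A$, then
$$|\log\Xi(\Lambda,z,\phi_1)-\log\Xi(\Lambda,z,\phi_0)|\le C(A,d)\,\delta^2|\Lambda|.$$
\end{lemma}

\begin{prop}\label{p:static}
For $\chi\in C_c(\Omega)$,
$$\limsup_{\eps\to0}\EE\left|\frac{\eps^d}\delta\sum_{\rm close}\chi(m)+b\,\eps^d\sum_i\chi(x_i)-bP\int_\Omega\chi\right|\le C\sqrt\delta\,\|\chi\|_\infty.$$
\end{prop}

\bepr
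Dilate lengths by $1/\eps$, so that the balls have unit diameter and their centers lie in $\Lambda=\eps^{-1}\Omega_r$. Let $\Delta$ be the dilate of a fixed cube whose closure lies in $\Omega$. Let $N_\Delta$ be the number of centers in $\Delta$, and $S_\Delta$ the number of close pairs with both centers in $\Delta$. We first show that
$$Y=\frac1{|\Delta|}\left(\frac{S_\Delta}\delta+bN_\Delta\right)$$
concentrates near $bP$.

Let $z=e^{-s'(\varrho)}$, and let $\PP^z$ be the grand canonical measure in $\Lambda$, with activity $z$. Take $|\theta|\le\frac12$, and set $z'=ze^{\theta\delta b}$ and
$$\phi_1(t\omega)={\bf1}_{t\ge1}+\theta\,{\bf1}_{1\le t<1+\delta a(\omega)},\qquad\phi_0(y)={\bf1}_{|e^{\theta\delta B}y|\ge1}.$$
Let $\Delta^-$ be the cube of the points of $\Delta$ at distance at least $1$ from its complement. We have $\Xi(\Lambda,z)\ge\Xi(\Delta^-,z)\,\Xi(\Lambda\setminus\Delta,z)$. In the numerator of the expectation below, we drop the exclusion between $\Delta$ and $\Lambda\setminus\Delta$. This gives
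$$\EE^z\left[(1+\theta)^{S_\Delta}e^{\theta\delta bN_\Delta}\right]\le\frac{\Xi(\Delta,z',\phi_1)}{\Xi(\Delta^-,z)}\,.$$

In the direction $\omega$, the core of $\phi_0$ has radius $1-\theta\delta a(\omega)+O(\delta^2)$. So Lemma \ref{l:shell} applies to $\phi_0$ and $\phi_1$. The linear map $e^{\theta\delta B}$ has determinant $e^{\theta\delta b}$, whence
$$\Xi(\Delta,z',\phi_0)=\Xi(e^{\theta\delta B}\Delta,z).$$
By (\ref{eq:thermo}), the logarithm of this quantity is $|\Delta|(Pe^{\theta\delta b}+o(1))$, while $\log\Xi(\Delta^-,z)=|\Delta|(P+o(1))$. Using also $e^\theta\ge1+\theta$, we obtain
$$\EE^z\left[(1+\theta)^{\delta|\Delta|Y}\right]\le\exp\left(|\Delta|\,(\theta\delta bP+C\delta^2+o(1))\right).$$

Choose $\theta=\pm\sqrt\delta$. Then $\log(1+\theta)=\theta+O(\delta)$, so
$$\EE^z\left[(1+\theta)^{\delta|\Delta|(Y-bP)}\right]\le\exp\left(|\Delta|\,(C\delta^2+o(1))\right).$$
Since $|\log(1+\theta)|\ge\frac12\sqrt\delta$, Markov's inequality gives, with a larger $C$,
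\begin{equation}\label{eq:LD}
\PP^z\left(|Y-bP|>C\sqrt\delta\right)\le2\exp\left(-|\Delta|(\delta^2-o(1))\right).
\end{equation}

The positions under $\GG$ are distributed as $\PP^z$ conditioned on having $N$ points. By (\ref{eq:thermo}) and the choice of $z$, this condition has probability
$$\frac{z^NQ_N(\Lambda)}{\Xi(\Lambda,z)}=e^{o(|\Lambda|)}.$$
As $|\Delta|$ is comparable to $|\Lambda|$, the event in (\ref{eq:LD}) has $\GG$-probability tending to $0$. Moreover $Y\le C/\delta$ always. Thus $\limsup\EE|Y-bP|\le C\sqrt\delta$, where $C$ does not depend on the cube.

To conclude, approximate $\chi$ uniformly by functions which are constant on the cubes of a grid. For a fixed grid, only $O(\eps^{1-d})$ close pairs lie within $O(\eps)$ of a face, and these do not contribute to the limit.
\enpr

\subsection{From close pairs to collisions}

Let $G$ be a Lipschitz function which vanishes on $(-\infty,0]$. Let $\kappa_G$ be the mean of $vG(v)$ for a centered Gaussian variable $v$ of variance $2$.

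\begin{prop}\label{p:dyn}
For $\chi\in C_c^1((0,T)\times\Omega)$, with $C$ depending on $\chi$ and $G$,
$$\limsup_{\eps\to0}\EE\left|\eps^{d+1}\sum_{\rm coll.}\chi(t,m)\,a(\omega)G(w)-\kappa_G\int_0^T\frac{\eps^d}\delta\sum_{\rm close}\chi(t,m)\,dt\right|\le C\delta.$$
\end{prop}

\bepr
The function
$$\Psi(t)=\eps^{d+1}\sum_{i<j}\chi(t,m)\left(a(\omega)-\frac g\delta\right)_+G(v)$$
involves only close pairs, and vanishes at $t=0$ and $t=T$. We list the contributions to its variation.
\begin{enumerate}
\item Since $\dot g=-v/\eps$, differentiating $g$ produces $\eps^d\delta^{-1}\sum_{\rm close}\chi\,vG(v)$.
\item We have $|\dot\omega|\le|u_i-u_j|/\eps$ and $|\dot v|\le|u_i-u_j|^2/\eps$. So the derivatives of $\chi,\omega,v$ contribute at most $C\eps^d\sum_{\rm close}(1+|u_i|+|u_j|)^2$. By Lemma \ref{l:marg}, the expectation of this is at most $C\eps^dN^2\cdot\delta\eps^d\le C\delta$.
\item When a pair collides, $v$ changes from $w$ to $-w$. Its own term jumps by $-\eps^{d+1}\chi\,a(\omega)G(w)$.
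\item When a ball of a close pair collides with a third ball, the term of that pair jumps by at most $C\eps^{d+1}w$. By (\ref{eq:flux}) with $j=3$ and Lemma \ref{l:marg}, these jumps have expected total at most $C\eps^{d+1}N^3\eps^{d-1}\cdot\delta\eps^d\le C\delta$.
\end{enumerate}
Reflections do not contribute when $\eps$ is small, because $\chi$ vanishes near $\partial\Omega$. Hence the integral of the first contribution and the sum of the third ones cancel, up to $O(\delta)$ in $L^1$.

Now fix $t$ and condition on the positions. Each $v$ is Gaussian of variance $2$, and disjoint pairs give independent variables. Each close pair meets a bounded number of others. Replacing $vG(v)$ by $\kappa_G$ therefore costs $O(\eps^d\sqrt N/\delta)$ in $L^2$, which tends to $0$.
\enpr

\subsection{Proof of Theorem \protect\ref{th:hydro}}

\paragraph{The stress.}
Take $G(v)=v_+$, for which $\kappa_G=1$. In the kinetic part of $\Sigma:B$, replacing $u_i^TBu_i$ by its mean $b$ costs $O(\eps^d\sqrt N)$ in $L^2$. Apply Proposition \ref{p:dyn}, then Proposition \ref{p:static} at each time, using the invariance of $\GG$. We get
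$$\limsup_{\eps\to0}\EE\left|\langle\Sigma:B,\chi\rangle-bP\int\!\!\int\chi\right|\le C\sqrt\delta.$$
The left-hand side does not depend on $\delta$, so it is zero. By (\ref{eq:mean}), the convergence extends to all continuous test functions. This is the first limit in (\ref{eq:pascal}).

Its trace, with $\varphi=1$, reads $\eps^dT|U|^2+\eps^{d+1}X\to dPT|\Omega|$. As $\eps^d|U|^2\to d\varrho|\Omega|$, the limit of $\eps^{d+1}X$ follows.

\paragraph{The boundary pressure.}
Let $\varphi$ be of class $C^2$ and vanish for $t$ near $0$ and $T$. Insert $\xi=\varphi\vec n$ in (\ref{eq:virial}), and multiply by $\eps^d$. Taylor's formula gives
$$\langle\Pi,\varphi\rangle=\langle\Sigma,\nabla\xi\rangle+\eps^d\int_0^T\sum_i\partial_t\xi\cdot u_i\,dt+O(\eps^{d+2}X).$$
The last two terms tend to $0$ in $L^1$. The first tends to
$$P\int_0^T\!\!\int_\Omega{\rm div}\,\xi=P\int_0^T\!\!\int_{\partial\Omega}\varphi.$$
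General test functions are reached through (\ref{eq:mean}).

\paragraph{The number of collisions.}
Use Proposition \ref{p:dyn} with $B=I_d$, once with $v_+$ and once with $G_\eta(v)=\min(1,v_+/\eta)$. Eliminate the sum over close pairs, let $\delta\to0$, then let $\chi$ increase to $1$. This gives
$$\eps^{d+1}\left(\sum_{\rm coll.}G_\eta(w)-\kappa_{G_\eta}X\right)\to0\quad\hbox{in }L^1.$$
By (\ref{eq:flux}), the expected number of collisions with $w<\eta$ is at most $C\eta^2\eps^{-d-1}$. As $\eta\to0$, the constant $\kappa_{G_\eta}$ tends to the mean of $v_+$, which is $1/\sqrt\pi$. This proves the first limit in (\ref{eq:count}).

\paragraph{The number of reflections.}
Put $g_i=(h(x_i)-r)/\eps$ and $v_i=u_i\cdot\vec n(x_i)$. Near the boundary, $\dot g_i=-v_i/\eps$, and $v_i$ is a standard Gaussian variable. We repeat the proof of Proposition \ref{p:dyn} with
$$\Psi=\eps^d\sum_i\left(1-\frac{g_i}\delta\right)_+G(v_i).$$
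Its values at $t=0,T$, and the terms coming from $\dot v_i$, are $O(\eps\delta)$ in $L^1$. The jumps caused by collisions have expected total at most $C\eps^dN^2\eps^{d-1}\cdot\eps\delta\le C\delta$. Let $\kappa'_G$ be the mean of $vG(v)$ for a standard Gaussian variable. Replacing $v_iG(v_i)$ by $\kappa'_G$ costs $O(\sqrt{\eps^{d-1}/\delta}\,)$ in $L^2$. Therefore
$$\limsup_{\eps\to0}\EE\left|\eps^d\sum_{\rm refl.}G\left(\frac w2\right)-\kappa'_G\int_0^T\frac{\eps^{d-1}}\delta\,\#\{i:g_i<\delta\}\,dt\right|\le C\delta.$$
For $G=2v_+$, the sum is $W$ and $\kappa'_G=1$. For $G=G_\eta$, we have $\kappa'_G\to1/\sqrt{2\pi}$ as $\eta\to0$. The expected number of reflections with $w<2\eta$ is at most $C\eta^2\eps^{-d}$. Comparing the two choices as above, we find that $\eps^d({\cal N}_{\rm refl}-W/\sqrt{2\pi})\to0$ in $L^1$. Since $\eps^dW\to PT|\partial\Omega|$, the proof of Theorem \ref{th:hydro} is complete.

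\appendix

\section{The available volume}\label{ap:vol}

We prove Lemma \ref{l:marg}. By (\ref{eq:thermo}), $Z_j>0$ for $j\le N$ when $r$ is small. Put $V_j=Z_{j+1}/Z_j$. Dropping the exclusion between the first $j$ balls and the others gives
$$f_j\le\frac{Z_{N-j}}{Z_N}=\prod_{l=N-j}^{N-1}\frac1{V_l}\,.$$
It thus suffices to show that $V_j\ge c$ for $j<N$.

Let $\beta$ be the volume of the unit ball. For $x\in D_j$, let $A(x)$ be the volume available to one more center, so that $V_j$ is the mean of $A$ over $D_j$. Inserting a ball reduces the available volume by at most $\beta\eps^d$. By Jensen's inequality,
$$Z_{j+2}\ge\int_{D_j}A(A-\beta\eps^d)\ge Z_jV_j(V_j-\beta\eps^d).$$
This is Ginibre's inequality \cite{Gin}:
\begin{equation}\label{eq:Gin}
V_{j+1}\ge V_j-\beta\eps^d.
\end{equation}

Suppose that $V_j\to0$ along a sequence with $\eps\to0$ and $j<N$. Put $\Lambda=\eps^{-1}\Omega_r$. We may assume that $j/|\Lambda|\to\varrho_1\le\varrho$. Since $V_j\ge|\Omega_r|-j\beta\eps^d$, we have $\varrho_1>0$. Fix $0<\eta<\varrho_1$. For $j-\eta|\Lambda|\le l<j$, (\ref{eq:Gin}) gives $V_l\le\beta\eta|\Omega|+o(1)$, and therefore
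$$\frac{Q_{l+1}(\Lambda)}{Q_l(\Lambda)}=\frac{V_l}{(l+1)\eps^d}\le\frac{\beta\eta}{\varrho_1-\eta}+o(1).$$
Multiply these inequalities and use (\ref{eq:thermo}). We obtain
$$\frac{s(\varrho_1)-s(\varrho_1-\eta)}\eta\le\log\frac{\beta\eta}{\varrho_1-\eta}\,.$$
The right-hand side tends to $-\infty$ as $\eta\to0$. This is impossible, because $s$ is concave and finite in a neighbourhood of $\varrho_1$.

\section{Thin shells}\label{ap:shell}

We prove Lemma \ref{l:shell}. For $\sigma\in[0,1]$, put $\phi_\sigma=(1-\sigma)\phi_0+\sigma\phi_1$. Let $\EE_\sigma$ be the expectation for the point process $\{y_l\}$ in $\Lambda$ whose partition function is $\Xi(\Lambda,z,\phi_\sigma)$. Its points are at mutual distances at least $\frac34$, so the series defining $\Xi$ is a finite sum. Differentiating it gives
\begin{equation}\label{eq:deriv}
\frac d{d\sigma}\log\Xi(\Lambda,z,\phi_\sigma)=\frac{z^2}2\int_{\Lambda\times\Lambda}(\phi_1-\phi_0)(x-y)\,\Gamma(x,y)\,dx\,dy,
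\end{equation}
where, for $x,y\in\R^d$,
$$\Gamma(x,y)=\EE_\sigma\prod_l\phi_\sigma(x-y_l)\,\phi_\sigma(y-y_l).$$

Only a bounded number of factors in this product differ from $1$. Hence the product is at most $C$. For the same reason, the intensity of the process, which is $z\,\EE_\sigma\prod_l\phi_\sigma(x-y_l)$, is at most $C$.

If $|x-x'|\le\delta$, the products at $(x,y)$ and $(x',y)$ coincide unless some $y_l$ satisfies $\big||y_l-x'|-1\big|\le2\delta$. This has probability at most $C\delta$. Thus
$$|\Gamma(x,y)-\Gamma(x',y)|\le C\delta.$$

In (\ref{eq:deriv}), write $x=y+t\omega$, where $|t-1|\le\delta$. Replacing $\Gamma(x,y)$ by $\Gamma(y+\omega,y)$ costs $C\delta^2|\Lambda|$. It remains to integrate $(\phi_1-\phi_0)(t\omega)t^{d-1}$ over those $t$ for which $y+t\omega\in\Lambda$.

If the segment $y+[1-\delta,1+\delta]\,\omega$ does not meet $\partial\Lambda$, this integral is $O(\delta^2)$ by assumption. Otherwise it is $O(\delta)$. For each $\omega$, the second case occurs for a set of $y$ of measure at most $C\delta|\partial\Lambda|\le C\delta|\Lambda|$. So the right-hand side of (\ref{eq:deriv}) is $O(\delta^2|\Lambda|)$, and integration in $\sigma$ proves the lemma.

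\begin{thebibliography}{00}

\bibitem{AWC} H. C. Andersen, J. D. Weeks, D. Chandler. Relationship between the hard-sphere fluid and fluids with realistic repulsive forces. {\em Phys. Rev. A}, {\bf4} (1971), pp 1597--1607.

\bibitem{BGSS} T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella. Cluster expansion for a dilute hard sphere gas dynamics. {\em J. Math. Phys.}, {\bf63} (2022), 073301.

\bibitem{BFK} D. Burago, S. Ferleger, A. Kononenko. Uniform estimates on the number of collisions in semi-dispersing billiards. {\em Ann. of Math.}, {\bf147} (1998), pp 695--708.

\bibitem{BI} D. Burago, S. Ivanov. Examples of exponentially many collisions in a hard ball system. arXiv:1809.02800.

\bibitem{Che} N. Chernov. Entropy, Lyapunov exponents, and mean free path for billiards. {\em J. Stat. Phys.}, {\bf88} (1997), pp 1--29.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$. {\em Comm. Pure Appl. Math.}, {\bf57} (2004), pp 987--1014.

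\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai. {\em Ergodic theory}. Springer, New York (1982).

\bibitem{Fis} M. E. Fisher. The free energy of a macroscopic system. {\em Arch. Rat. Mech. Anal.}, {\bf17} (1964), pp 377--410.

\bibitem{Gin} J. Ginibre. Rigorous lower bound on the compressibility of a classical system. {\em Phys. Lett. A}, {\bf24} (1967), pp 223--224.

\bibitem{Pre} E. Presutti. A mechanical definition of the thermodynamic pressure. {\em J. Stat. Phys.}, {\bf13} (1975), pp 301--314.

\bibitem{Qiu} H. Qiu. Example of exponential many collisions of identical hard disks in the plane. arXiv:2610.14282.

\bibitem{Rue} D. Ruelle. {\em Statistical mechanics: rigorous results}. Benjamin, New York (1969).

\bibitem{Ser_HS} D. Serre. Hard spheres dynamics: Weak {\em vs} strong collisions. {\em Arch. Rat. Mech. Anal.}, {\bf240} (2021), pp 243--264.

\bibitem{Ser_bdd} D. Serre. Compensated Integrability in bounded domains; Applications to gases. arXiv preprint (September 2024).

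\bibitem{Sin} Ya. G. Sinai. Construction of cluster dynamics for dynamical systems of statistical mechanics (Russian). {\em Vestnik Moskov. Univ. Ser. I Mat. Meh.}, {\bf29} (1974), pp 152--158.

\end{thebibliography}
\end{document}
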